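\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{On the humps and valleys of arbitrary order rogue waves of an
inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the humps and valleys of the fundamental rogue wave of arbitrary
order $N$ of a variable coefficient nonlinear Schr\"odinger equation with a
linear potential. We prove that at the focusing time the wave has exactly $2N$
zeros and $2N-1$ humps, and that in similarity variables the outermost zero lies
between $N-2N^{1/3}$ and $N+1$. This confirms an observation of Bilman, Ling and
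Miller. We show that there is no further zero in a space-time region of size
proportional to $N$, and that rogue waves of infinite order never vanish away
from the focusing time. We also find the acceleration of every valley at that
time and the strength of inhomogeneity which reverses it.
\end{abstract}

\section{Introduction}

Waves travelling through a plasma with a density gradient are modelled by a
nonlinear Schr\"odinger (NLS) equation with a linear potential
\cite{chen,serkin}. We consider the integrable inhomogeneous NLS (INLS) equation
\begin{equation}\label{inls}
i\psi_t+\tfrac12\psi_{xx}+\frac{\mu_0\beta_0^2}{1+2\alpha_0t}|\psi|^2\psi+2kx\psi=0,
\qquad \mu_0,\beta_0>0,
\end{equation}
in which $k$ measures the inhomogeneity. Where $\ell=1+2\alpha_0t$ is positive,
the substitution
\begin{equation}\label{sim}
\psi=\frac{\phi(\xi,\tau)}{\sqrt{\mu_0\ell}}\,
e^{i\left[\alpha_0(x-kt^2)^2/\ell+2ktx-2k^2t^3/3\right]},\qquad
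\xi=\frac{\beta_0(x-kt^2)}{\ell},\qquad \tau=\frac{\beta_0^2t}{\ell}
\end{equation}
reduces (\ref{inls}) to
\begin{equation}\label{nls}
i\phi_\tau+\tfrac12\phi_{\xi\xi}+|\phi|^2\phi=0 .
\end{equation}
The zeros, humps and valleys of $|\psi|$ at a fixed time are therefore the
images of those of $|\phi|$. Manikandan and Senthilvelan \cite{ms} used such a
transformation to obtain breathers and rogue waves (RWs) of (\ref{inls}) up to
third order. They described the crests and troughs of these waves from plots,
and computed the trajectories of the hump and the two valleys of the
first-order RW.

The Peregrine solution \cite{pere} is the first member of a hierarchy of
fundamental RWs \cite{aas,guo}, whose $N$th member has height $2N+1$
\cite{wang}. Explicit expressions are available up to $N=7$ \cite{conte}. Ling
and Zhao \cite{ling} traced the valleys of low-order waves. The zeros organize
the phase of the wave; see \cite{kedz}, where the phase pattern is extrapolated
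from the second order, and \cite{zhao}. Bilman, Ling and Miller
\cite[Sec.~1.1]{blm} observed from plots that the $N$th wave appears to have
$2N$ zeros at the focusing time, the largest being near $N$. The large-order
limit is understood asymptotically, both at distances of order $N$ \cite{bmfar}
and near the peak. The latter limit is the RW of infinite order
\cite{sul,blm,bminf,blam}. Such approximations do not give an exact count at a
given order, and they do not distinguish a zero from a deep minimum.

In this paper we obtain exact statements which hold at every order. To our
knowledge they are new beyond the orders accessible to explicit computation.
We prove the observation of \cite{blm} with explicit bounds and count the humps
(Theorem~\ref{t1}). We exclude all other zeros from a region of size
proportional to $N$ (Theorem~\ref{t2}), and from the whole plane at infinite
order (Corollary~\ref{c1}). We then determine how each valley and each side
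hump behaves near the focusing time (Theorem~\ref{t3}).

Sec.~2 derives a closed system of differential equations for the hierarchy.
Sec.~3 treats the focusing time and Sec.~4 treats the other times. Sec.~5 is
devoted to the trajectories in the inhomogeneous medium. Sec.~6 summarizes the
results and states what is left open.

\section{Characteristics of the rogue wave hierarchy}

We write $\rho=|\phi|^2$ and $w=\phi_\xi$, and let $\sigma_j$ be the Pauli
matrices. The Lax pair of (\ref{nls}) is $v_\xi=Uv$, $v_\tau=Vv$, with
\[
U=-i\lambda\sigma_3+Q,\quad V=\lambda U+V_0,\quad
Q=\begin{pmatrix}0&\phi\\-\bar\phi&0\end{pmatrix},\quad
V_0=\frac i2\begin{pmatrix}\rho&w\\ \bar w&-\rho\end{pmatrix}.
\]
Let $\U(\lambda;\xi,\tau)$ be the matrix solution with $\U(\lambda;0,0)=I$. It
is entire in $\lambda$, and $\U(\bar\lambda)^\dagger=\U(\lambda)^{-1}$.

The fundamental RWs arise from $\phi_0=e^{i\tau}$ by the Darboux recursion
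\begin{equation}\label{darb}
v_N=\U_N(i)\binom11,\qquad S_N=\frac{2v_Nv_N^\dagger}{|v_N|^2}-I,\qquad
\phi_{N+1}=\phi_N+2(S_N)_{12},
\end{equation}
under which $\U_{N+1}=(\lambda-iS_N)\,\U_N\,(\lambda-i\sigma_1)^{-1}$. In
particular $|\phi_N|\le\phi_N(0,0)=2N+1$.

Put $B=(\lambda-i)/(\lambda+i)$ and $\theta=\lambda\xi+\lambda^2\tau$. Powers of
$B$ are cut along $[-i,i]$ and tend to $1$ at infinity. Let $M>0$, and let
$\Sigma$ be a traceless Hermitian matrix with $\Sigma^2=I$. We say that $\phi$
has \emph{type} $(M,\Sigma)$ if
\begin{equation}\label{type}
P=\U\,B^{M\Sigma}e^{i\theta\sigma_3}\quad
\text{is analytic at $\lambda=\infty$ and equals $I$ there.}
\end{equation}

The wave $\phi_N$ has type $(\frac N2+\frac14,\sigma_1)$. Indeed, with
$\varrho=\sqrt{\lambda^2+1}=\lambda+O(\lambda^{-1})$,
\[
\U_0B^{\sigma_1/4}=e^{i\tau\sigma_3/2}B^{\sigma_1/4}
e^{-i\varrho(\xi+\lambda\tau)\sigma_3},
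\]
which gives (\ref{type}) for $N=0$. Since
$\lambda-i\sigma_1=\varrho B^{\sigma_1/2}$, each step of (\ref{darb}) raises $M$
by $\frac12$ and multiplies $P$ by $(\lambda-iS_N)/\varrho$.

Condition (\ref{type}) is a restatement of Riemann--Hilbert Problem~2 of
\cite{bmfar}, whose solutions define the waves $q(\xi,\tau;G,M)$ with
$G\in SU(2)$. Here $\Sigma=G^{-1}\sigma_3G$, and the unknown of that problem is
$PB^{-M\sigma_3}$ outside the contour and $\U G^{-1}e^{i\theta\sigma_3}$ inside
it. Thus $(-1)^Ne^{-i\tau}\phi_N$ is the fundamental RW of \cite{blm,bmfar}. We
use the following facts from those papers: this function is rational, it tends
to $1$ at infinity, it is even in $\xi$, and it is conjugated by
$\tau\to-\tau$.

Our tool is the Lax equation in $\lambda$. This is the usual device of
isomonodromy theory \cite{jmu}, and its infinite-order analogue is studied in
\cite{blm,bminf}. Define
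\[
R=M\,\U(i)\Sigma\,\U(i)^{-1},\qquad f=R_{12}+\overline{R_{21}},\qquad
g=R_{12}-\overline{R_{21}},\qquad z=\re R_{11},
\]
and let $\D=\xi\partial_\xi+2\tau\partial_\tau$.

\begin{lemma}\label{l1}
If $\phi$ has type $(M,\Sigma)$, then
\begin{equation}\label{alg}
g=\xi\phi+i\tau w,\qquad 4z^2+|f|^2=4M^2+|g|^2+\tau^2\rho^2,
\end{equation}
and
\begin{equation}\label{sys}
\begin{aligned}
\D\phi&=2f-\phi,&
\D f&=(2\xi-4z)g+2i\tau(2+\rho)f+4\tau^2\rho\phi,\\
\D w&=4g-2w-8z\phi,\qquad&
\D z&=\re(\bar gf)-2\tau\im(\bar\phi g).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\U B^{M\Sigma}=Pe^{-i\theta\sigma_3}$. The matrix
\[
\Phi_\lambda\Phi^{-1}=\U_\lambda\U^{-1}
+M\Big(\frac1{\lambda-i}-\frac1{\lambda+i}\Big)\U\Sigma\,\U^{-1}
\]
is meromorphic, with residues $R$ at $i$ and $-R^\dagger$ at $-i$. At infinity
$V=\Phi_\tau\Phi^{-1}=-i\lambda^2P\sigma_3P^{-1}+O(\lambda^{-1})$, so
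\[
\Phi_\lambda\Phi^{-1}=(\xi+2\lambda\tau)\lambda^{-2}V+O(\lambda^{-2}).
\]
The coefficient of $\lambda^{-1}$ is the sum of the residues. Hence
$R-R^\dagger=\xi Q+2\tau V_0$, that is, $g=\xi\phi+i\tau w$ and
$2\im R_{11}=\tau\rho$. The real part of $R_{11}^2+R_{12}R_{21}=M^2$ completes
(\ref{alg}).

The equation $R_\xi=[\sigma_3+Q,R]$ gives
\[
g_\xi=2f-2i\tau\rho\phi,\qquad f_\xi=2g-4z\phi .
\]
By (\ref{alg}) and (\ref{nls}), the first of these is the formula for $\D\phi$.
Differentiating that formula in $\xi$ and using the second gives $\D w$.
Finally $\D R=[W,R]$, where
\[
W=\xi U(i)+2\tau V(i)=
\begin{pmatrix}\xi+i\tau(2+\rho)&g+2i\tau\phi\\
-\bar g-2i\tau\bar\phi&-\xi-i\tau(2+\rho)\end{pmatrix}.
\]
Its entries give $\D f$ and $\D z$.
\end{proof}

\section{Characteristics of rogue waves at the focusing time}

The wave focuses at $t=\tau=0$. Its profile $p_N(\xi)=\phi_N(\xi,0)$ is real,
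even and rational, and it tends to $(-1)^N$. We put
$m_N(\xi)=\int_0^\xi p_N^2$.

\begin{theorem}\label{t1}
Let $N\ge1$.
\begin{enumerate}
\item[(i)] The profile $p_N$ has exactly $2N$ real zeros $\pm\xi_{N,j}$, where
$0<\xi_{N,1}<\dots<\xi_{N,N}$. They are simple, and
$\xi_{N+1,j}<\xi_{N,j}<\xi_{N+1,j+1}$.
\item[(ii)] The outermost zero satisfies $N-2N^{1/3}<\xi_{N,N}<N+1$.
\item[(iii)] Between consecutive zeros $|p_N|$ has exactly one critical point,
which is a nondegenerate maximum. Beyond $\xi_{N,N}$ it increases strictly to
$1$. Thus there are exactly $2N-1$ humps.
\end{enumerate}
\end{theorem}

In particular the second- and third-order waves have four and six troughs of
zero amplitude at this time, although only two deepest troughs are reported for
each in \cite{ms}.

\begin{proof}
\emph{Step 1: equations on the line $\tau=0$.} Fix $N\ge0$, so that $4M=2N+1$.
On this line $v_N$ and $R$ are real. Write
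$v_N=|v_N|(\cos\frac\vartheta2,\sin\frac\vartheta2)^T$ with
$\vartheta(0)=\frac\pi2$, and put $s=\sin\vartheta$ and $n=n_N=\cos\vartheta$.
The recursion (\ref{darb}) and the Lax pair give
\begin{equation}\label{back}
p_{N+1}=p_N+2s,\qquad \vartheta'=-(p_N+p_{N+1}).
\end{equation}
Let $y=\xi p_N$ and $\tilde y=\xi p_{N+1}$. By Lemma~\ref{l1}, $g=y$ and
$2f=y'$. The relation $Rv_N=Mv_N$ reads $f=2Ms+ng$ and $z=Mn-\frac12sg$.
Together with (\ref{back}) this gives two linear systems,
\begin{equation}\label{lin}
\begin{aligned}
y'&=4Ms+2ny,& s'&=-2n(s+y/\xi),\\
\tilde y'&=(4M+2)s-2n\tilde y,\qquad& s'&=2n(s-\tilde y/\xi).
\end{aligned}
\end{equation}

By (\ref{back}), $2n_N'=p_{N+1}^2-p_N^2$. By (\ref{back}) and (\ref{lin}), the
derivative of $4Mn-y\tilde y/\xi$ is $p_N^2$. Integrating both relations from
$0$, we obtain
\begin{equation}\label{mass}
m_N=\xi+2\sum_{j<N}n_j=(2N+1)n_N-\xi p_Np_{N+1}.
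\end{equation}
It follows that $4z=m_N+\xi p_N^2$. The formula for $\D w$ in (\ref{sys}) then
becomes, with the index suppressed,
\begin{equation}\label{ode}
\xi p''+2p'=(4\xi-8z)p=(4\xi-2m-2\xi p^2)\,p .
\end{equation}

Since $p_Np_{N+1}=\frac14\vartheta'^2+n^2-1$, equation (\ref{mass}) can be
written as
\[
(2N+1)n_N=2\sum_{j<N}n_j+\xi\left(n_N^2+\tfrac14\vartheta'^2\right).
\]
We have $n_0=4\xi/(1+4\xi^2)$, so induction gives $n_N>0$ for all $N$ and all
$\xi>0$. Hence, for $\xi>0$,
\begin{equation}\label{pos}
|\vartheta|<\tfrac\pi2,\qquad\text{and}\qquad m_N>\xi\quad\text{if }N\ge1 .
\end{equation}

\emph{Step 2: the number of zeros.} We use a Sturm argument. For small $\xi>0$
the vectors $(s,y)$ and $(s,\tilde y)$ lie in the open first quadrant. By
(\ref{lin}) they never vanish. Because $n>0$, they cross the coordinate axes
only transversally and counterclockwise. So the positive zeros of $s$ are
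simple and alternate with those of $y$, starting with a zero of $s$. The same
holds with $\tilde y$ in place of $y$. All these functions are rational, so the
zeros are finite in number.

At infinity $s\to(-1)^{N+1}$. Thus $sy<0$ and $s\tilde y>0$ for large $\xi$.
Therefore $s$ has one more positive zero than $y$, and as many as $\tilde y$.
Since $p_0=1$, the profile $p_N$ has $N$ positive zeros and $s$ has $N+1$ of
them, say $\eta_1<\dots<\eta_{N+1}$.

For $j\le N$ both $\xi_{N,j}$ and $\xi_{N+1,j}$ lie in $(\eta_j,\eta_{j+1})$. On
this interval $p_{N+1}$ changes sign once, from $(-1)^{j-1}$ to $(-1)^j$. At
$\xi_{N,j}$ it equals $2s$, which has sign $(-1)^j$. This proves (i). With
$\eta=\eta_{N+1}$ we also have
\begin{equation}\label{eta}
\xi_{N,N}<\eta<\xi_{N+1,N+1},
\end{equation}
the first inequality being absent for $N=0$.

\emph{Step 3: the tail.} Put $\nu=N+1$ and $\delta=\nu-\xi n$. Adding the
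equations for $y$ and $\tilde y$ in (\ref{lin}) gives
\begin{equation}\label{pend}
(\xi\vartheta')'=-4\delta\sin\vartheta .
\end{equation}
After changing the signs of $\vartheta$, $p_N$ and $p_{N+1}$ if necessary, we
may assume that $0<\vartheta<\frac\pi2$ on $(\eta,\infty)$. With
$\omega=\frac12\xi\vartheta'$ we have
\[
\omega'=-2s\delta,\qquad \delta'=2s\omega-n .
\]
We claim that $\delta>0$ on $(\eta,\infty)$.

The function $n$ is rational by (\ref{lin}), and it tends to $0$ because
$s\to1$. Hence $\omega=-\xi n'/(2s)=O(\xi^{-1})$ and
$\delta=-\omega'/(2s)=O(\xi^{-2})$. Substituting $n=(\nu-\delta)/\xi$ in these
two formulas gives $\omega\sim\nu/(2\xi)$ and $\delta\sim\nu/(4\xi^2)$. So
$\delta>0$ for large $\xi$.

Suppose that $\delta$ has a largest zero $\xi_*>\eta$. On $(\xi_*,\infty)$ the
function $\omega$ decreases to $0$, so $\omega>0$ and $s$ increases. Therefore
$d=\omega/(2\xi s^3)$ has $d'<0$ there. The function
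$\Omega=\delta+i(\frac12\cot\vartheta-\omega)$ satisfies
$\Omega'=2is(\Omega-d)$, and $\Omega$ and $d$ both vanish at infinity.
Integrating the equation for $\Omega-d$ from infinity and taking the real part,
we find
\[
\delta(\xi_*)=\int_{\xi_*}^\infty(-d'(u))
\Big[1-\cos\Big(2\int_{\xi_*}^us\Big)\Big]\,du>0 .
\]
This is a contradiction, and the claim follows. (The last step is in the spirit
of P\'olya's positivity criterion for cosine transforms.)

Consequently $\omega>0$ on $[\eta,\infty)$, and $\delta(\eta)=\nu-\eta\ge0$.
Moreover $p_{N+1}=s-\omega/\xi$ has a positive derivative on $[\eta,\infty)$.

\emph{Step 4: the outermost zero.} Let $\Delta=\nu-\eta$, and suppose that
$\Delta>0$. On $[\eta,\eta+\Delta/2]$ we have $\xi\le\nu$,
$\delta\ge\nu-\xi\ge\Delta/2$ and $\sin\vartheta\ge2\vartheta/\pi$. The function
$\zeta=\vartheta/(\xi\vartheta')$ is finite there, vanishes at $\eta$, and by
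(\ref{pend}) satisfies
\[
\zeta'\ge\frac1\nu+\frac{4\Delta}{\pi}\zeta^2 .
\]
Comparison with the tangent function gives
$\frac\Delta2<\frac\pi2\sqrt{\pi\nu/(4\Delta)}$. Thus
$\Delta^3<\pi^3\nu/4<8\nu$. In all cases $\nu-2\nu^{1/3}<\eta\le\nu$, and
(\ref{eta}) gives (ii).

\emph{Step 5: the humps.} Let $N\ge1$. Step 3, applied to the order $N-1$, shows
that $p_N'\neq0$ beyond a point which is smaller than $\xi_{N,N}$ and at most
$N$. This proves the assertion about the tail. It also shows that every positive
critical point satisfies $\xi<N<2M$.

At such a point $p\neq0$ by (i). Also $f=p/2$ and $g=\xi p$, so (\ref{alg})
gives
\[
4z^2=4M^2+\left(\xi^2-\tfrac14\right)p^2 .
\]
If $\xi\ge\frac12$, the right side is at least $4M^2>\xi^2$. If $\xi<\frac12$,
the bound $|p|\le4M$ shows that it is at least $16M^2\xi^2>\xi^2$. As
$4z=m+\xi p^2>0$, we conclude that $2z>\xi$. Then $pp''<0$ by (\ref{ode}). At
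the origin (\ref{ode}) gives $3p''=4p(1-p^2)$, so $pp''<0$ there too. Every
critical point is therefore a nondegenerate maximum of $|p|$. Two such points
must be separated by a zero, which proves (iii).
\end{proof}

\section{Characteristics of rogue waves away from the focusing time}

Zeros of a complex function of $(\xi,\tau)$ are typically isolated points, which
can lie at any time. The next result shows that a fundamental RW has none of
these near its core, apart from the ones just found.

\begin{theorem}\label{t2}
There is an absolute constant $c_0>0$ such that, for every $N\ge1$,
\[
\phi_N(\xi,\tau)\neq0\qquad\text{whenever}\quad\tau\neq0
\quad\text{and}\quad|\xi|+|\tau|\le c_0N .
\]
\end{theorem}

Theorem~\ref{t1} gives $\xi_{N,j}\le\xi_{j,j}<j+1$. So for large $N$ this region
contains a fixed proportion of the $2N$ zeros. The proof rests on a scaling
identity of Pohozaev type. It involves the following integral along a parabola
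through the peak:
\[
J(\xi,\tau)=\int_0^1\sigma^2\,\big(|w|^2+\rho^2-4\rho\big)
(\sigma\xi,\sigma^2\tau)\,d\sigma .
\]

\begin{lemma}\label{l2}
If $\phi$ has type $(M,\Sigma)$, then
\begin{equation}\label{low}
|\phi|\,\big(2M+|\xi||\phi|+|\tau|\rho\big)\ge\tfrac14|\tau|\,J(\xi,\tau).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\re(\bar\phi f)$ and $b=\re(\bar\phi w)$. Then $\im(\bar\phi g)=\tau b$
and $\re(\bar wg)=\xi b$. From (\ref{sys}),
\begin{align*}
\D\im(\bar\phi f)&=-\im(\bar\phi f)+(2\xi-4z)\tau b+2\tau(2+\rho)a,\\
\D(\tau\rho)&=4\tau a,\\
\D(\tfrac14\tau\rho^2)&=2\tau\rho a-\tfrac12\tau\rho^2,\\
\D(\tfrac14\tau|w|^2)&=(2\xi-4z)\tau b-\tfrac12\tau|w|^2 .
\end{align*}
Hence the function
\[
H=\im(\bar\phi f)-\tau\left(\rho+\tfrac14|w|^2+\tfrac14\rho^2\right)
\]
satisfies $\D H+H=\frac14\tau(|w|^2+\rho^2-4\rho)$. Integrating the derivative
of $\sigma H(\sigma\xi,\sigma^2\tau)$ over $0\le\sigma\le1$ gives the exact
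identity $H=\frac14\tau J$. Therefore
\[
|\phi||f|\ge|\tau|\left(\rho+\tfrac14|w|^2+\tfrac14J\right).
\]
By (\ref{alg}), $|f|\le2M+|\xi||\phi|+|\tau||w|+|\tau|\rho$. The inequality
$|\phi||w|\le\rho+\frac14|w|^2$ now gives (\ref{low}).
\end{proof}

It remains to show that $J>0$. The reason is that $4z^2+|f|^2$ is large. This
prevents the wave from being both small and slowly varying.

\begin{lemma}\label{l3}
There is an absolute constant $L_0$ with the following property. Let
$\phi=\phi_N$ and $\kappa=1/\max(1,|\xi|+|\tau|)$. If $\kappa M\ge L_0$, then
$J(\xi,\tau)>0$.
\end{lemma}

\begin{proof}
Cut the parabola into the arcs $\sigma=e^{\kappa(u-j)}$, where $0\le u\le1$ and
$j=1,2,\dots$ We prove that on every arc
\begin{equation}\label{arc}
\int_0^1(|w|^2+\rho^2)\,du>100\int_0^1\rho\,du .
\end{equation}
This suffices, because $\sigma^2d\sigma=\kappa\sigma^3du$ and $\sigma^3$ varies
on an arc by a factor of at most $e^3<25$.

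Fix an arc. In this proof primes denote $d/du=\kappa\D$, norms are taken on
$[0,1]$, and the constants in $\lesssim$ are absolute. Put $F=\kappa f$,
$Y=\kappa g$, $Z=\kappa z$ and $\Lambda=(4Z^2+|F|^2)^{1/2}$. The two coordinates
of any point of the arc are at most $1/\kappa$ in modulus. So Lemma~\ref{l1}
gives $\Lambda\ge2\kappa M$, $|Y|\le|\phi|+|w|$ and
\begin{gather}
\phi'=2F-\kappa\phi,\qquad w'=4Y-2\kappa w-8Z\phi,\label{a1}\\
|F'|\lesssim(1+\rho)|F|+(1+|Z|)|Y|+|\phi|^3,\qquad
|Z'|\lesssim(|F|+|\phi|)|Y| .\label{a2}
\end{gather}
Let $\epsilon=\|\phi\|_2$. It is positive, since $\phi_N$ is real analytic along
the parabola and is nonzero at the origin.

Suppose that (\ref{arc}) fails. Then
$\epsilon^4\le\|\phi\|_4^4\le100\epsilon^2$, so $\epsilon\le10$. Also
\[
\|w\|_2+\|Y\|_2+\|\rho\|_2+\big\||\phi|^3\big\|_{4/3}\lesssim\epsilon .
\]
We may assume $\Lambda\ge1$. By (\ref{a2}), $\|\Lambda'/\Lambda\|_1\lesssim1$.
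Thus $\Lambda\gtrsim L$ throughout the arc, where $L=\max\Lambda\ge2L_0$.

We first bound $F$. By (\ref{a2}),
$\|F'\|_{4/3}\lesssim\|F\|_\infty+L\epsilon$. On an interval of length $h$ the
oscillation of $F$ is therefore $\lesssim h^{1/4}(\|F\|_\infty+L\epsilon)$. Test
the first equation of (\ref{a1}) against a nonnegative bump of integral $1$
supported in this interval. After an integration by parts, the weighted mean of
$F$ is $\lesssim h^{-3/2}\epsilon$. Hence
\[
\|F\|_\infty\lesssim h^{-3/2}\epsilon+h^{1/4}(\|F\|_\infty+L\epsilon).
\]
Take $h=L^{-4/7}$. For $L_0$ large we obtain
\begin{equation}\label{a3}
\|F\|_\infty+\|\phi'\|_2\lesssim L^{6/7}\epsilon,\qquad
\|\phi\|_\infty^2\le\epsilon^2+2\epsilon\|\phi'\|_2\lesssim L^{6/7}\epsilon^2 .
\end{equation}
Since $\epsilon\le10$, it follows that $|Z|\gtrsim L$ on the whole arc. In
particular $Z$ has a constant sign.

Now let $h=L^{-13/14}$. Choose $0\le\chi\le1$, vanishing at $0$ and $1$, equal
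to $1$ on $[h,1-h]$, and with $|\chi'|\le2/h$. Multiply the second equation of
(\ref{a1}) by $\chi\bar\phi$ and integrate by parts. Using (\ref{a3}) we get
\[
L\int_0^1\chi\rho\,du\lesssim(L^{6/7}+h^{-1})\epsilon^2,\qquad
\int_0^1(1-\chi)\rho\,du\lesssim hL^{6/7}\epsilon^2 .
\]
Together these give $\epsilon^2\lesssim L^{-1/14}\epsilon^2$. This is impossible
when $L_0$ is large enough, and (\ref{arc}) is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
If $N\ge2L_0$ and $|\xi|+|\tau|\le N/(2L_0)$, then $\kappa M\ge L_0$.
Lemmas~\ref{l2} and \ref{l3} then give $\phi_N\neq0$ for $\tau\neq0$. Each of
the finitely many remaining waves is nonzero near the origin, so it is enough to
decrease $c_0$.
\end{proof}

At infinite order no restriction on the region is needed. Let $G\in SU(2)$ have
no zero entry. The general RW of infinite order $\Psi(X,T;G)$ is the locally
uniform limit of $M^{-1}q(X/M,T/M^2;G,M)$ as $M\to\infty$ through the
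half-integers; see \cite{bb,bmfar} and \cite[Theorem~1.5]{blam}. It satisfies
$\Psi(0,0;G)\neq0$ \cite{bminf}. The near-field limit of $\phi_N$ is one member
of this family \cite{blm}.

\begin{corollary}\label{c1}
For all $(X,T)\in\mathbb R^2$,
\[
|\Psi(X,T;G)|\ge\frac{|T|}{8}\int_0^1\sigma^2\,
|\Psi(\sigma X,\sigma^2T;G)|^4\,d\sigma .
\]
In particular $\Psi(X,T;G)\neq0$ whenever $T\neq0$.
\end{corollary}

\begin{proof}
Apply (\ref{low}) to $q$ at $(X/M,T/M^2)$ and discard the term $|w|^2$ in $J$.
Divide by $M^2$ and let $M\to\infty$. The resulting integral is positive because
$\Psi(0,0;G)\neq0$.
\end{proof}

\section{Trajectories of inhomogeneous rogue waves}

We return to the medium described by (\ref{inls}). As in \cite{ling,ms}, the
trajectory of a valley is the curve traced by a local minimum of
$|\psi(\cdot,t)|$. By symmetry the central hump moves along $x=kt^2$ near $t=0$.

\begin{theorem}\label{t3}
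Let $N\ge1$, $\xi_j=\xi_{N,j}$ and $k_j=\beta_0^3\,m_N(\xi_j)/(2\xi_j^2)$.
\begin{enumerate}
\item[(i)] The zero $(\pm\xi_j,0)$ is an isolated phase singularity of $\phi_N$,
with winding number $\mp1$ in the $(\xi,\tau)$ plane.
\item[(ii)] The $j$th pair of valleys of $|\psi|$ follows the curves
\begin{equation}\label{traj}
x=kt^2\pm\left[\frac{\xi_j}{\beta_0}(1+2\alpha_0t)
+\frac{k_jt^2}{1+2\alpha_0t}\right]+O(t^4),
\end{equation}
and $\xi_j<m_N(\xi_j)<2N+1$.
\item[(iii)] Each of the $2N-2$ side humps at $\tau=0$ is a nondegenerate saddle
point of $|\phi_N|$. The central hump is thus the only space-time peak on this
line.
\end{enumerate}
\end{theorem}

\begin{proof}
At a positive zero, (\ref{ode}) gives $p''=-2p'/\xi_j$. Then
$\phi_\tau=-ip'/\xi_j$ by (\ref{nls}). The linear part of $\phi_N$ is therefore
$p'(\xi_j)[(\xi-\xi_j)-i\tau/\xi_j]$. This and evenness in $\xi$ prove (i).

The conservation laws for mass and momentum give
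$\rho_{\tau\tau}=\Pi_{\xi\xi}$, where
$\Pi=\frac12(|w|^2-\re(\bar\phi w_\xi)-\rho^2)$. On the line $\tau=0$ this is
$\Pi=\frac12(p'^2-pp''-p^4)$. Differentiating (\ref{ode}) gives
\[
\xi p'''+3p''+4p^3-4p+(6\xi p^2+2m-4\xi)p'=0 .
\]
Eliminating $p'''$ and $p''$ from $\Pi'$, we find
\begin{equation}\label{K}
\Pi'=-\frac K\xi,\qquad
K=p'^2+\frac{3pp'}\xi+p^4+\Big(\frac{3m}\xi-4\Big)p^2 .
\end{equation}

At a zero of $p$ we have $p'''=(6/\xi^2+4-2m/\xi)p'$, and so
\[
K=p'^2,\qquad K'=-\frac{p'^2}\xi,\qquad
K''=\Big(\frac{2m}\xi-\frac4{\xi^2}\Big)p'^2 .
\]
Hence $\rho_{\xi\tau\tau}=\Pi'''=-2mp'^2/\xi^2$, while $\rho_{\xi\xi}=2p'^2>0$.
As $\rho$ is even in $\tau$, the implicit function theorem solves $\rho_\xi=0$
in the form
\[
\xi=\xi_j+\frac{m_N(\xi_j)}{2\xi_j^2}\,\tau^2+O(\tau^4).
\]
Substitution in (\ref{sim}) gives (\ref{traj}). The lower bound for $m_N(\xi_j)$
is (\ref{pos}). By (\ref{mass}), $m_N(\xi_j)=(2N+1)n_N(\xi_j)$, and
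$n_N(\xi_j)<1$ because $s\neq0$ there. This proves (ii).

At a side hump $p'=0$, and (\ref{ode}) and (\ref{K}) give
\[
\rho_{\tau\tau}=\Pi''=\frac{4p^2}{\xi^2}\Big(p^2+\frac{3m}\xi-4\Big).
\]
By Theorem~\ref{t1}, $pp''<0$ there, which means $p^2+m/\xi>2$. Also $m/\xi>1$
by (\ref{pos}). So $\rho_{\tau\tau}>0$, whereas $\rho_{\xi\xi}<0$ and
$\rho_{\xi\tau}=0$. This proves (iii).
\end{proof}

At $t=0$ the two valleys of the $j$th pair have accelerations $2(k\pm k_j)$. For
$|k|<k_j$ they bend away from each other and form the X shape of
\cite{ling,ms}. For $|k|>k_j$ both bend in the direction of the central hump's
acceleration. When $N=1$ we have $\xi_1=\sqrt3/2$ and $m_1(\xi_1)=3\sqrt3/2$, so
$k_1=\sqrt3\,\beta_0^3$. This agrees with the exact valleys
$\xi=\pm\frac12\sqrt{3(1+4\tau^2)}$ used in \cite{ms}. For the outermost pair,
Theorems~\ref{t1} and \ref{t3} show that $k_N$ is of order $\beta_0^3/N$. Any
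nonzero inhomogeneity therefore reverses the bending of one outer valley once
the order is high enough.

\section{Conclusion}

We have extended the description of the humps and valleys of RWs of the INLS
equation from the lowest orders to all orders. At the focusing time the $N$th
fundamental wave has exactly $2N$ valleys, all of zero amplitude, and $2N-1$
humps. Its outermost valley is located to within $2N^{1/3}$. The side humps are
saddle points, and each pair of valleys has its own threshold of inhomogeneity.
No other zero occurs within a distance proportional to $N$, and at infinite
order no zero occurs at any other time.

Some questions remain. We have not computed the constant $c_0$. We expect that
the $2N$ zeros of Theorem~\ref{t1} are the only zeros of $\phi_N$ in the whole
plane, but we have not proved this outside the region of Theorem~\ref{t2}.
Lemma~\ref{l2} cannot do so by itself, since $J$ is negative for the plane wave.
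Our results also do not cover the RWs with free parameters, such as the triplets
and sextets, which need not have the form (\ref{type}).

\begin{thebibliography}{99}

\bibitem{chen} H.H. Chen, C.S. Liu, Phys. Rev. Lett. {\bf 37} (1976) 693.

\bibitem{serkin} V.N. Serkin, A. Hasegawa, T.L. Belyaeva, Phys. Rev. Lett.
{\bf 98} (2007) 074102.

\bibitem{ms} K. Manikandan, M. Senthilvelan, On the characterization of breather
and rogue wave solutions of an inhomogeneous nonlinear Schr\"odinger equation,
arXiv:1407.2933.

\bibitem{pere} D.H. Peregrine, J. Austral. Math. Soc. Ser. B {\bf 25} (1983) 16.

\bibitem{aas} N. Akhmediev, A. Ankiewicz, J.M. Soto-Crespo, Phys. Rev. E
{\bf 80} (2009) 026601.

\bibitem{guo} B. Guo, L. Ling, Q.P. Liu, Phys. Rev. E {\bf 85} (2012) 026607.

\bibitem{wang} L. Wang, C. Yang, J. Wang, J. He, The height of an $n$th-order
fundamental rogue wave for the nonlinear Schr\"odinger equation,
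arXiv:1703.09624.

\bibitem{conte} R. Conte, Explicit higher order rational rogue waves of the
nonlinear Schr\"odinger equation, arXiv:2607.23151.

\bibitem{ling} L. Ling, L.C. Zhao, Phys. Rev. E {\bf 88} (2013) 043201.

\bibitem{kedz} D.J. Kedziora, A. Ankiewicz, N. Akhmediev, The phase patterns of
higher-order rogue waves, J. Opt. {\bf 15} (2013) 064011.

\bibitem{zhao} L.C. Zhao et al., Dirac monopoles in rogue waves,
arXiv:2102.10914.

\bibitem{blm} D. Bilman, L. Ling, P.D. Miller, Extreme superposition: rogue
waves of infinite order and the Painlev\'e-III hierarchy, Duke Math. J.
{\bf 169} (2020) 671; arXiv:1806.00545.

\bibitem{bmfar} D. Bilman, P.D. Miller, Extreme superposition: high-order
fundamental rogue waves in the far-field regime, arXiv:2103.00337.

\bibitem{sul} B.I. Suleimanov, JETP Lett. {\bf 106} (2017) 400.

\bibitem{bminf} D. Bilman, P.D. Miller, General rogue waves of infinite order:
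exact properties, asymptotic behavior, and effective numerical computation,
arXiv:2408.05390.

\bibitem{blam} D. Bilman, T. Laurens, P.D. Miller, Spectral characterization of
rogue waves of infinite order, arXiv:2612.35928.

\bibitem{jmu} M. Jimbo, T. Miwa, K. Ueno, Physica D {\bf 2} (1981) 306.

\bibitem{bb} D. Bilman, R. Buckingham, J. Nonlinear Sci. {\bf 29} (2019) 2185.

\end{thebibliography}
\end{document}
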